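# Solitary waves and sharp ripple asymptotics in the diatomic FPUT lattice with small mass ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** For each speed slightly above $\sqrt2$, we prove that the diatomic Fermi–Pasta–Ulam–Tsingou lattice has exponentially localized solitary waves at a sequence of mass ratios $\mu_n\sim Cn^{-2}$. We also construct nanopterons for every small mass ratio and find the leading term of their exponentially small amplitude.

## 1. Introduction

Consider the lattice
$$\mathfrak m_j\ddot y_j=r_j+r_j^2-r_{j-1}-r_{j-1}^2,\qquad r_j=y_{j+1}-y_j,$$
with $\mathfrak m_j=1$ for odd $j$ and $\mathfrak m_j=\mu$ for even $j$. As in [HW], for even $j$ put $r_j=(\rho_1-\rho_2)(j-ct)$ and $r_{j-1}=(\rho_1+\rho_2)(j-ct)$. Let
$$Af=\tfrac12\big(f(\cdot+1)+f(\cdot-1)\big),\qquad \delta f=\tfrac12\big(f(\cdot+1)-f(\cdot-1)\big),\qquad \omega=\sqrt{2/(c^2\mu)}.$$
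The traveling wave equations are
$$\mathcal G_1:=\tfrac{c^2}2\rho_1''-\delta\Phi=0,\qquad \mathcal G_2:=\omega^{-2}\rho_2''+(1+2\rho_1)\rho_2+\mu A\Phi=0,\tag{1.1}$$
where $\Phi=\delta(\rho_1+\rho_1^2+\rho_2^2)+A((1+2\rho_1)\rho_2)$. Throughout, $\rho_1$ is even and $\rho_2$ is odd.

Write $c^2=2(\sinh b/b)^2$ with $b>0$ small, and $h=\pi/b$. At $\mu=0$, (1.1) has the solution $(\sigma,0)$, where $\sigma$ is the solitary wave of Friesecke and Pego [FP].

### Previous results

Hoffman and Wright [HW, Theorem 1.2] proved that $\sigma$ continues to a *nanopteron*, the sum of a localized wave and a periodic ripple. Their theorem requires $\mu$ to lie in a certain open set accumulating at $0$. It shows that the ripple is smaller than every power of $\mu$.

Waves with ripples also exist in the long wave limit at fixed $\mu$ [FW] and in the equal mass limit [FH1]. The long wave result was refined in [FH3, DS], and there the ripple can be taken exponentially small. That method presupposes a long wave scaling; see [F, §1.1].

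Formal and numerical work [VSWP, LP, L, FH2] led to the conjecture that true solitary waves exist at a sequence of mass ratios tending to $0$. Results of this kind are known for mass-in-mass lattices [FGW] and for a fourth-order ODE [BGP]. For the diatomic lattice, the existence of solitary waves is listed as open in [F] (August 2026).

### The result

We use the periodic waves of [HW, Theorem 5.1 and Lemma 5.2], written in the variables $\rho$. For small $\mu$ and $|a|\le a_0$ there are smooth $2\pi$-periodic even×odd profiles $\mathbf p^a$ and frequencies $\Omega_a$, continuous in $a$, such that $\mathbf p^a(\Omega_ax)$ solves (1.1) and
$$\|\mathbf p_1^a\|_{C^3}\le C\mu|a|,\quad \|\mathbf p^a_2-a\sin\|_{C^3}\le Ca^2,\quad |\Omega_a-\omega|\le C(\omega^{-1}+|a|).\tag{1.2}$$

Put
$$q=1+2\sigma,\quad P=\sigma+\sigma^2,\quad X(x)=\int_0^x\sqrt q,\quad X_\infty=\int_0^\infty(\sqrt q-1).$$
We will show that $q$ has exactly one zero $x_*$ with $\operatorname{Re}x_*>0$ and $0<\operatorname{Im}x_*<h+\frac14$. Define
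$$\Theta+iH=X(x_*),\qquad K=\frac1{2c^2}\sqrt{\frac{2\pi}{|\sigma'(x_*)|}}\;|P(x_*+2)-P(x_*-2)|.$$

**Theorem 1.** *Fix $c$ with $|c|-\sqrt2>0$ sufficiently small. Then $\Theta,H,K>0$, and there are $\varphi_0\in\mathbb R$ and $\kappa,C>0$ such that the following hold.*

**(a) Solitary waves.** *For every large integer $n$ there is a mass ratio*
$$\mu_n=\frac2{c^2\omega_n^2},\qquad \omega_n=\frac{n\pi-\varphi_0}{\Theta}+O(n^{-1/6}),$$
*at which (1.1) has a smooth solution with $|\rho(x)-(\sigma(x),0)|\le C\mu_ne^{-\kappa|x|}$.*

**(b) Nanopterons.** *For every sufficiently small $\mu>0$ and every phase $\theta$ with $|\sin(\theta-\omega X_\infty)|\ge\omega^{-1/2}$, (1.1) has a smooth solution with*
$$|\rho(x)-(\sigma(x),0)-\mathbf p^a(\Omega_ax+\theta)|\le C\mu e^{-\kappa x}\qquad(x\ge0),$$
*whose amplitude satisfies*
$$a\sin(\theta-\omega X_\infty)=K\omega^{-3/2}e^{-\omega H}\big(\sin(\omega\Theta+\varphi_0)+O(\omega^{-1/6})\big).$$

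Part (a) proves the conjectured existence. In (b), $\theta=0$ is the form considered in [HW], while $\theta=\omega X_\infty+\pi/2$ is admissible for every small $\mu$.

Sections 2 and 3 locate the complex zeros of $\sigma+\tau$ for $0<\tau\le\frac12$. This step uses a finite numerical calculation, given with error bounds in §§2.1–2.2. The heights of the zeros define a subadditive Fourier weight. In the resulting Beurling algebra we solve (1.1) up to an error of size $e^{-\omega H}$ (§§4–5). Sections 6 and 7 evaluate and remove that error.

Several ideas come from earlier work: inner equations in the Borel plane [PRG], exponential asymptotics in Fourier space [AY], interference between two complex singularities [LP, L], and the nanopteron ansatz with a phase shift [B, AT].

## 2. The inner function

In this section $f*g=\int_0^kf(l)g(k-l)\,dl$. Consider
$$u=m\,(u*u),\qquad m(k)=\frac{\sin^2k}{k^2-\sin^2k}=\frac3{k^2}+O(1).\tag{2.1}$$
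Put $u=2k+k^3f$ with $f$ even. On a small disc, (2.1) becomes a contraction for $f$, with constant $\frac35+o(1)$. Further out, $u(k)=2m(k)\int_{k/2}^ku(l)u(k-l)\,dl$ can be solved stepwise as a linear Volterra equation. Thus $u$ is odd and holomorphic in a strip about $\mathbb R$, and $u\ge0$ on $[0,\infty)$. Note that
$$f\mapsto2m(u*f)\ \text{ multiplies a lowest Taylor term }k^n\text{ by }\tfrac{12}{(n+1)(n+2)},\tag{2.2}$$
and this factor is not $1$ for odd $n$.

Let
$$U(z)=\int_0^\infty u(k)e^{-ikz}dk,\qquad J=\operatorname{Im}U.$$
Set $y_0=0.08$, $y_1=0.25$ and $B=[2.75,3.25]+i[y_0,y_1]$.

**Proposition 2.**

1. *$u=O(e^{-|\operatorname{Re}k|/2})$ in some strip $|\operatorname{Im}k|<d_0$.*
2. *$\operatorname{Im}(U'+2U)>0$ on $B$. Also $J<0$ on the left side of $B$ and $J>0$ on its right side.*
3. *For $j=0,1$, the zeros of $J(\cdot+iy_j)$ in $[0,\infty)$ are $0$ and one point $\xi_j\in(2.75,3.25)$. Both are simple, and $-\frac38<U(\xi_0+iy_0)<0$ while $U(\xi_1+iy_1)<-\frac12$.*
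4. *$(U+U^2)(z+2)\ne(U+U^2)(z-2)$ on $B$.*

### 2.1 An explicit approximation

Let
$$v=\frac{\sin^2k}{k^2}\,p,\qquad p=\sum_{i=0}^4\frac{(-1)^ip_ik^{2i+1}}{(2i+1)!},\qquad (p_i)=\Big(2,2,\frac{38}{15},\frac{1126}{375},\frac{7282}{2625}\Big).$$
Then $0\le v\le2k$ on $[0,\pi]$. The function $\sin^2k/k^2$ is the Fourier transform of the probability density $\Lambda(x)=(2-|x|)_+/4$. Its absolute moments are $\Lambda_j=2^{j+1}/((j+1)(j+2))$.

In the basis $(-1)^nk^{2n+1}/(2n+1)!$, the coefficients of $v$ and of $R=v*v+v-p$ are
$$a_n=\sum_i\binom{2n+1}{2i+1}\Lambda_{2n-2i}\,p_i,\qquad R_n=a_n-p_n-\sum_{i+j=n-1}a_ia_j.$$
Here $R_n=0$ for $n\le5$. For $n=6,\dots,10$, the numbers $-R_n\pi^{2n+1}/(2n+1)!$ are, to four decimals,
$$0.1150,\quad0.1478,\quad0.0924,\quad0.0361,\quad0.0098.$$
Also $a_n\le3.01\int(1+x)^{2n+1}\Lambda\le5.1\cdot9^n/(n+1)^2$. So $|R_n|\le20\cdot9^n/(n+1)^2$, and the terms with $n\ge11$ have absolute sum at most $0.054$ at $k=\pi$. With $s=k/\pi$, the alternating signs give $|R|\le s^{13}/8$ on $[0,\pi]$.

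The sine product gives $\sin^2k/k^2\le(1-s^2)^2/(1+s^2+s^4)$, hence $m\le(1-s^2)^2/(3s^2)$. The difference $r=u-v$ satisfies $r=m(R+(u+v)*r)$. By (2.2), $r=O(s^{11})$, with leading coefficient of modulus below $0.04$. As long as $|r|\le s^{11}/20$, we have $|(u+v)*r|\le0.013s^{13}$. Continuation therefore yields
$$|u-v|\le s^{11}(1-s^2)^2/20\qquad\text{on }[0,\pi].\tag{2.3}$$

From now on set $v=0$ for $k>\pi$, and define
$$w=v+1_{[\pi,2\pi]}\,m\,(v*v),\qquad V(z)=\int_0^{2\pi}we^{-ikz}dk,\qquad |f|_y=\int_0^\infty|f|e^{yk}dk.$$
The following upper bounds hold.

| $y$ | $\lvert v\rvert_y$ | $\lvert w-v\rvert_y$ | $\lvert k^2w\rvert_y$ | $\lvert k^3w\rvert_y$ | $\lvert u-w\rvert_y$ |
|---|---|---|---|---|---|
| 0.08 | 1.95 | 0.009 | 3.4 | 5.8 | 0.003 |
| 0.25 | 2.38 | 0.017 | 4.5 | 8.1 | 0.007 |
| 0.5 | 3.25 | 0.046 | | | 0.027 |

All but the last column are explicit integrals (see §2.2). For the last column, use $m\le1/20$ on $[\pi,\infty)$ and (2.3). They show that $E=\int_0^N|u-w|e^{yk}$ satisfies
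$$E\le0.00047e^{\pi y}+(2|v|_y+D)D/20,\qquad D=|w-v|_y+E.$$
This inequality fails when $E$ equals the tabulated bound, so continuity in $N$ proves the bound.

**Proof of Proposition 2(1).** Since $|u|_{1/2}<\infty$ and $m\to0$, (2.1) shows that $ue^{k/2}$ is bounded on $[0,\infty)$, say by $C_0$. Let $M(N)$ be the supremum of $|u|e^{|\operatorname{Re}k|/2}$ over $|\operatorname{Re}k|\le N$, $|\operatorname{Im}k|<d_0$. By (2.1), the values at $|\operatorname{Re}k|=N$ are at most $CM(N)^2/N$. Choose $N_0$ large, and then $d_0$ so small that $M(N_0)<2C_0$. This bound persists for all $N$. ∎

### 2.2 Values of $V$

Each real and imaginary part below is correct to within $0.001$. For $x>4$ only real parts are listed.

| $x$ | $V(x+iy_0)$ | $V(x+iy_1)$ |
|---|---|---|
| 0.5 | 1.565 − 1.025i | 1.874 − 1.308i |
| 1 | 0.683 − 1.508i | 0.726 − 1.872i |
| 1.5 | −0.162 − 1.349i | −0.327 − 1.604i |
| 2 | −0.613 − 0.823i | −0.840 − 0.894i |
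| 2.25 | −0.666 − 0.543i | −0.868 − 0.532i |
| 2.5 | −0.627 − 0.307i | −0.780 − 0.239i |
| 2.75 | −0.534 − 0.137i | −0.628 − 0.045i |
| 2.875 | −0.478 − 0.078i | −0.545 + 0.015i |
| 3 | −0.422 − 0.036i | −0.465 + 0.053i |
| 3.125 | −0.368 − 0.008i | −0.392 + 0.073i |
| 3.25 | −0.320 + 0.009i | −0.329 + 0.079i |
| 3.375 | −0.277 + 0.018i | −0.277 + 0.076i |
| 3.5 | −0.242 + 0.020i | −0.236 + 0.067i |
| 3.625 | −0.213 + 0.019i | −0.204 + 0.056i |
| 3.75 | −0.190 + 0.017i | −0.181 + 0.045i |
| 3.875 | −0.171 + 0.013i | −0.163 + 0.035i |
| 4 | −0.156 + 0.010i | −0.150 + 0.027i |
| 4.25, 4.5, 4.75 | −0.134, −0.117, −0.104 | −0.131, −0.116, −0.103 |
| 5, 5.25, 5.5 | −0.092, −0.082, −0.074 | −0.091, −0.081, −0.073 |

At $x=2.75,2.875,\dots,3.25$, the values of $\operatorname{Im}(V'+2V)$ are, to within $0.004$,
$$y_0:\ .263,\ .244,\ .207,\ .162,\ .117;\qquad y_1:\ .486,\ .418,\ .333,\ .244,\ .164.\tag{2.4}$$

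We also need an estimate for large $z$. On $[0,\pi]$ we have $|p^{(i)}|\le2.6$ for $i\le5$ and $|p^{(6)}|\le5$. Leibniz' rule and the moments $\Lambda_j$ give $|v^{(6)}|\le155$. The function $v$ has a double zero at $\pi$, and $|v^{(j)}(\pi)|\le0.17,\,0.9,\,2.4,\,2.2$ for $j=2,\dots,5$. Six integrations by parts give, with $r=|z|$,
$$r^2\Big|\int_0^\pi ve^{-ikz}dk+\frac2{z^2}+\frac6{z^4}\Big|\le\frac{0.38}r+\frac2{r^2}+\frac{5.3}{r^3}+\frac{772}{r^4}\qquad(\operatorname{Im}z\le\tfrac14).\tag{2.5}$$
For $\operatorname{Im}z\le0$, the constant $772$ may be replaced by $516$.

*Checking the tables.* The integrals reduce to finite sums by the trapezoidal rule with step $\pi/24$, applied also to $v*v$.

On $[0,\pi]$, add the correction $\sum_{n\neq0}2(z+48n)^{-2}$. Poisson summation and (2.5) then bound the error by $2\cdot10^{-5}$.

For the other integrals, the Abel–Plana formula on rectangles with $|\operatorname{Im}k|\le1$ bounds the error by $\oint|\text{integrand}|\,|dk|/(e^{48|\operatorname{Im}k|}-1)$. On these rectangles the analytic pieces satisfy
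$$|v|\le2.5|\sin k|^2/|k|\le1.83e^{2|\operatorname{Im}k|},\qquad|v*v|\le12e^{2|\operatorname{Im}k|},\qquad|m|\le1,$$
with $|m(\pi+iy)|\le\sinh^2y/9$ and $|m(2\pi+iy)|\le\sinh^2y/39$. The total quadrature error in $V$ is below $4\cdot10^{-4}$. The same bounds, with the extra factors of $k$, apply to (2.4) and to the moments.

### 2.3 Proof of Proposition 2(2)–(4)

We repeatedly use that linear interpolation with step $\ell$ has error at most $\ell^2\sup|f''|/8$.

**Step 1: the box.** The harmonic function $\operatorname{Im}(V'+2V)$ has second derivatives bounded by $8.1+9=17.1$. By (2.4) it exceeds $0.07$ on the horizontal sides of $B$. On the vertical sides it is at least
$$\min_{0\le\lambda\le1}\big(0.113+0.047\lambda-0.25\lambda(1-\lambda)\big)>0.07.$$
So it exceeds $0.07$ on all of $B$. Since $\sqrt{k^2+4}\le2e^{k/4}$, replacing $V$ by $U$ changes it by at most $0.054$.

The table gives $J<-0.02$ on the left side. On the right side it gives $\operatorname{Im}V\ge0.008$, hence $J>0$. This proves (2).

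For $z\in B$ the table gives $J(z-2)<-0.8$, while (2.5) gives $|U(z+2)|<0.25$. Equality in (4) would force $|J(z-2)|=|J(z+2)|$. This proves (4).

**Step 2: the range $0\le x\le5.5$ on both lines.** We have $|ku|_y\ge-2J(\frac12+iy)\ge2$ and $|k^3u|_y\le8.1+87\cdot0.027<11$. Hence $-J\ge x(2-11x^2/6)$ on $[0,\frac12]$.

Put $Q=1+2\operatorname{Re}U$. The table gives
$$J<0\text{ on }[\tfrac12,2.75],\qquad Q<0\text{ on }[2,2.75],\qquad 0<Q<1\text{ on }[4,5.5].$$

On $[2.75,4]+iy_0$, the second differences of $V$ have modulus at most $0.0227$. Thus $|V''|\le64\cdot0.0227+5.8/8<2.2$ there. It follows that on $[2.75,4]$ both components of $U$ differ from the interpolated table by at most $0.0085$ on the lower line and $0.017$ on the upper line. In particular $J>0$ on $[3.25,4]$.

By (2), $e^{2x}J$ has positive derivative on $[2.75,3.25]$. So it has exactly one zero $\xi_j$ there, which is simple. The table gives $\xi_1<2.875$, hence $U(\xi_1+iy_1)<-0.52$. At $\xi_0+iy_0$,
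$$0>U=\operatorname{Re}U-2J\ge-0.355-\sqrt5\cdot0.0073>-\tfrac38.$$

We claim that on both lines
$$\int_a^4(x-a)QJ\,dx\ge0\qquad(2\le a\le4).\tag{2.6}$$
The product $QJ$ can be negative only in $[2.75,3.25]$, and there $QJ\ge-0.008$. This follows from two sets of bounds:

- On the lower line, $Q$ is at most the interpolant of $-.051,.061,.173,.281,.377$, and $-J$ is at most that of $.1455,.0865,.0445,.0165,-.0005$.
- On the upper line only $[2.75,3]$ matters. There $-Q$ is at most the interpolant of $.290,.124,-.036$, and $J$ is at most that of $-.028,.032,.070$.

Hence $\int_{2.75}^{3.25}(x-2)(QJ)_-\le0.004$.

On each cell of $[3.25,4]$, bound $(x-2)Q$ by its lower bound at the left endpoint, and $J$ by its interpolant minus the error. This gives $\int_{3.25}^4(x-2)QJ\ge0.0044$. Since $(x-a)_+/(x-2)$ is nondecreasing, (2.6) follows.

**Step 3: an invariant disc.** Equation (2.1) is equivalent to
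$$U(z)=\int\Lambda(s)\,(U+U^2)(z+s)\,ds.\tag{2.7}$$
Let $x_0(y)=\max(5.5,-4y)$. We show that $|U+\frac12|<\frac12$ whenever $y\le\frac14$ and $x\ge x_0(y)$.

First consider the layer $x_0\le x\le x_0+2$. Put $\zeta=2z^{-2}+6z^{-4}$. Then $|\frac12-\zeta|\le\frac12-\operatorname{Re}\zeta+|\zeta|^2$ and $r^2|\zeta|^2\le0.16$. Moreover, $r^2|U+\zeta|$ is at most the right side of (2.5) plus $r^2|u-v|_y$.

- For $0\le y\le\frac14$ we have $|u-v|_y\le0.024$. Thus $r^2|U+\zeta|\le1.74$, while $r^2\operatorname{Re}\zeta\ge1.99$.
- For $-\frac{11}8\le y\le0$ we have $|u-v|_y\le0.012$. Thus $r^2|U+\zeta|\le1.44$, while $r^2\operatorname{Re}\zeta\ge1.76$.
- For $y\le-\frac{11}8$ the same two bounds hold, because $r^2\le31y^2$ gives $r^2|u-v|_y\le17\int|u-v|k^{-2}<0.03$.

So the claim holds in the layer. It also holds for large $|z|$, since Proposition 2(1) gives $z^2U\to-2$ uniformly.

If the claim fails, choose a point $z$ of failure with least $y$. By continuity from below, $|U+U^2+\frac14|=|U+\frac12|^2\le\frac14$ on $z+[-2,2]$. Since $U+U^2$ is analytic and nonconstant, (2.7) gives $|U(z)+\frac14|<\frac14$. This is a contradiction.

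The same averaging gives $|U+\frac14|<\frac14$ beyond the layer, and $|U|<\frac14$ within it. Hence $0<Q<1$ for all $x\ge4$ on both lines.

**Step 4: a maximum principle.** The imaginary part of (2.7), together with (2.6), gives on each line
$$J(x)\ge\int_4^\infty\Lambda(x-s)Q(s)J(s)\,ds\qquad(x\ge4).$$
Since $J\to0$ and $0<Q<1$, $J$ cannot have a negative minimum. So $J\ge0$ on $[4,\infty)$. The same inequality then gives $J>0$, because $J$ is analytic and not identically zero. This proves (3). ∎

## 3. The monatomic wave in the complex plane

We write $f(x)=\int\hat f(k)e^{-ikx}dk$, and $g(D)$ for the multiplier with symbol $g(k)$. The equation for $\sigma$ is
$$\sigma=m_b(D)\sigma^2,\qquad m_b=\frac{\sin^2k}{c^2k^2/2-\sin^2k}.$$
Let $\sigma_0=\frac{b^2}2\operatorname{sech}^2\frac{bx}2$. Then $\hat\sigma_0=k/\sinh hk$ and $\sigma_0(ih+z)=-\frac{b^2}{2}\sinh^{-2}\frac{bz}2$.

**Lemma 3.** *For small $b$ there is a real even solution $\sigma$ with the following properties.*

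1. *On $|\operatorname{Im}k|\le3b/2$, $\hat\sigma$ is holomorphic except for simple poles at $\pm ib$, and it is $O(e^{-(h+1/2)|\operatorname{Re}k|})$ at infinity. Consequently $\sigma=C_be^{-bx}+O(e^{-3b\operatorname{Re}x/2})$ as $\operatorname{Re}x\to\infty$ in $|\operatorname{Im}x|\le h+\frac25$, with $C_b>0$.*
2. *$\sigma(ih+z)\to U(z)$ locally uniformly in $\operatorname{Im}z<\frac12$ as $b\to0$.*
3. *Uniformly in $b$, we have $(\sigma/\sigma_0)(ih+z)=1+O(b^2+|z|^{-2})$ for $\operatorname{Re}z\ge0$, $-h\le\operatorname{Im}z\le\frac25$, $|z|\ge2$.*

*Proof.* Put $\hat\sigma=u_b/(2\sinh hk)$. The equation becomes $u_b=m_b(u_b*_bu_b)$, where
$$f*_bg=\int_0^kf(l)g(k-l)\,dl+\int_{\mathbb R}\frac{f(l)g(k-l)+g(l)f(k-l)}{e^{2h|l|}-1}\operatorname{sgn}l\,dl.$$
Work with odd holomorphic functions on $|\operatorname{Im}k|<d_0$, real on $\mathbb R$, with norm $\sup|f|e^{|\operatorname{Re}k|/2}$. Here $d_0$ is small and fixed. The second integral is a bilinear map of norm $O(b^2)$.

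The function $f*_bg$ vanishes at $\pm ib$, the only poles of $m_b$ in the strip. Indeed, it is $2\sinh hk$ times the convolution on $\mathbb R$ of two functions holomorphic in $|\operatorname{Im}k|<b$, and that convolution is holomorphic in $|\operatorname{Im}k|<2b$.

For $|k|\ge d_0/2$ we have $|m_b-m|\le Cb^2|k|^{-2}$. The maximum principle on $|k|\le d_0/2$ now shows that $(f,g)\mapsto m_b(f*_bg)$ differs by $O(b^2)$ from the bounded map $m(f*g)$.

The operator $f\mapsto2m(u*f)$ is compact. This follows from Montel's theorem, the formula $u*f=k\int_0^1u((1-s)k)f(sk)\,ds$, and the gain $|k|^{-1}$ at infinity. By (2.2), $1$ is not an eigenvalue. The implicit function theorem gives $u_b=u+O(b^2)$, and (1) and (2) follow.

For (3), move the Fourier integrals for $\sigma$ and $\sigma_0$ onto $\operatorname{Im}k=-\frac{3b}2-|\operatorname{Re}k|$. For $\sigma$, continue horizontally once $\operatorname{Im}k=-d_0/2$. On these contours
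$$\Big|\frac{e^{hk-ikz}}{\sinh hk}\Big|\le Ce^{|\operatorname{Re}k|\operatorname{Im}z-|\operatorname{Im}k|\operatorname{Re}z}.$$
Now $u_b-2k=O(|k|(b^2+|k|^2))$ near $0$, and $\operatorname{Re}z-\operatorname{Im}z\ge|z|/2$. Including the residues at $-ib$, we get
$$|\sigma-\sigma_0|\le C(b+|z|^{-1})^4e^{-b\operatorname{Re}z}.$$
Since $|\sigma_0|\ge C^{-1}(b+|z|^{-1})^2e^{-b\operatorname{Re}z}$, (3) follows. ∎

After rescaling $x$ by $b$, the operator $\mathcal K=2m_b(D)\sigma$ converges in norm on $L^2$ to the compact operator $3(1-\partial^2)^{-1}\operatorname{sech}^2(x/2)$. The eigenspace of this limit at $1$ is spanned by an odd function. Thus, as in [FP],
$$I-\mathcal K\ \text{ is invertible on even }L^2.\tag{3.1}$$
The same argument gives uniqueness of even solutions near $\sigma_0$, so $\sigma$ is the Friesecke–Pego wave.

Put $h_1=h+\frac14$ and $\mathcal D=\{\operatorname{Re}x>0,\ 0<\operatorname{Im}x<h_1\}$.

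**Proposition 4.** *For each sufficiently small $b$ the following hold.*

1. *For $0<\tau\le\frac12$, $\sigma+\tau$ has exactly one zero $x(\tau)$ in $\mathcal D$, and it is simple. Its height $Y(\tau)=\operatorname{Im}x(\tau)$ tends to $h$ as $\tau\to0$, and*
$$Y(\tau')<Y(\tau)\quad\text{if }\tau'<\tau\text{ and }\tau\ge\tfrac38.\tag{3.2}$$
2. *For $\tau$ in a sector $0<|\tau|\le\frac12+\alpha$, $|\arg\tau|\le\alpha$, the function $\sigma+\tau$ has exactly four zeros $x_j(\tau)$ in $|\operatorname{Im}x|\le h_1$, one in each quadrant. They satisfy*
$$\sup|\operatorname{Im}x_j|<h_1,\qquad e^{-b|\operatorname{Re}x_j|}\asymp|\sigma'(x_j)|\asymp|\tau|.$$
*Both $x_j$ and $\log\sigma'(x_j)$ are holomorphic in $\log\tau$, with bounded first and second derivatives. On $\operatorname{Im}x=\pm h_1$ we have $|\sigma+\tau|\gtrsim|\tau|+e^{-b|\operatorname{Re}x|}$.*
3. *With $x_*=x(\frac12)$, we have $K>0$ and*
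$$\Theta+iH=X_\infty+\int_0^1x\big(\tfrac{1-\lambda^2}2\big)\,d\lambda.\tag{3.3}$$
*The map $X$ is univalent on $|\operatorname{Im}x|<\operatorname{Im}x_*$. Its image contains the closed strip $|\operatorname{Im}X|\le H$ except for the four points $\pm\Theta\pm iH$.*

*Proof.* (1) On the lines $z=s+iy_j$ with $s$ large, $\arg\sinh(bz/2)\asymp b+1/s$. So Lemma 3(3) gives $\operatorname{Im}\sigma(ih+z)>0$ for $s\ge R$, with $R$ independent of $b$. By Lemma 3(2), statements (2)–(4) of Proposition 2 therefore hold for $\sigma(ih+\cdot)$. Denote the two crossing values by $-\tau_0$ and $-\tau_1$, so that $\tau_0<\frac38$ and $\tau_1>\frac12$.

Lemma 3, and the positivity of $U$ on the imaginary axis, also show that $\sigma>0$ on both axes. By the argument principle, $\sigma+\tau$ has one zero in $\{\operatorname{Re}x>0,\ 0<\operatorname{Im}x<h+y_j\}$ if $0<\tau<\tau_j$, and none if $\tau>\tau_j$.

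In $ih+B$, the set $\operatorname{Im}\sigma=0$ is a graph over $y$ on which $\operatorname{Im}\sigma'>0$. Along it, $d\sigma/dy=-|\sigma'|^2/\operatorname{Im}\sigma'<0$. Thus $Y$ increases on $[\tau_0,\tau_1]$, and $Y<h+y_0$ on $(0,\tau_0)$. This proves (3.2). By Lemma 3(1), $x(\tau)\to\infty+ih$ as $\tau\to0$.

(2) On the upper boundary of $\mathcal D$, $\sigma$ avoids $[-\frac12,0]$, and $\arg(-\sigma)\to-b/4$ at infinity. This gives the boundary estimate and the zero count for small $\alpha$. The remaining claims follow from Lemma 3(1) for small $|\tau|$, and from compactness otherwise.

(3) Proposition 2(4) gives $K>0$. Along the arc $\Gamma=x((0,\tau_1])$ we have $X'=\lambda$ at $\tau=(1-\lambda^2)/2$. Integration by parts gives (3.3), so $\Theta,H>0$.

The arc $\Gamma$ divides $\mathcal D$ into two parts. By the maximum principle, $\operatorname{Im}\sigma<0$ in the part adjoining the axes and $\operatorname{Im}\sigma>0$ in the other part. Together with (3.2), this shows that $q$ avoids $(-\infty,0]$ on $|\operatorname{Im}x|<\operatorname{Im}x_*$. Hence $\operatorname{Re}X'>0$ there, and $X$ is univalent.

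On the half-line $\operatorname{Im}x=\operatorname{Im}x_*$, $\operatorname{Re}x>0$, the function $\operatorname{Im}X'$ is negative before $x_*$ and positive after it. So $\operatorname{Im}X$ has its unique minimum $H$ at $x_*$. Since $X(x)-x$ is bounded, the claim about the image follows. ∎

From now on $b$ is fixed, and constants may depend on it.

## 4. A weighted algebra and two linear estimates

Put $t_0(k)=\frac12(1-k^2/\omega^2)$, so that
$$L:=\omega^{-2}\partial^2+q=2\big(t_0(D)+\sigma\big).$$
Let $Y_0=\frac12\inf Y>0$. Define an even function $W$ by $W(0)=0$ and
$$W'(k)=Y(t_0(k))\quad(0<k<\omega),\qquad W'(k)=Y_0\quad(k>\omega).$$
By (3.3), $W(\omega)=\omega H$.

If $k\ge2l>0$, then $W'(k)\le W'(l)$. For $l\le\omega/2$ this follows from (3.2), since $t_0(l)\ge\frac38$. For $l>\omega/2$ it holds because $k>\omega$. Integrating shows that $W$ is subadditive.

Let $\beta=b/100$. For $\hat f$ holomorphic in $|\operatorname{Im}k|<\beta$, set
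$$\|f\|=\sup_{|s|<\beta}\int|\hat f(k+is)|e^{W(k)}dk.$$
Let $\|f\|_*$ be the same norm with an extra factor $\langle k\rangle^{-2}=(1+k^2)^{-1}$. The following facts hold uniformly in $\omega$:

- $\|fg\|\le\|f\|\,\|g\|$, and $\|\sigma\|\le C$.
- Shifts and multiplication by $\sigma$ are bounded in both norms.
- $|f^{(n)}(x)|\le C_n\|f\|_*e^{-\beta|x|}$.

Let $\mathcal H\eta=\frac{c^2}2\eta''-\delta^2(q\eta)$.

**Lemma 5.** *For $g_1$ even and $g_2$ odd, the equation $\mathcal H\eta=\delta^2g_1+\delta Ag_2$ has a unique even $L^2$ solution, and $\|\eta\|\le C(\|g_1\|_*+\|g_2\|_*)$.*

*Proof.* The equation reads $(I-\mathcal K)\eta=g$, where $\hat g=m_b(\hat g_1+i\cot k\,\hat g_2)$. Since $\hat g_2(0)=0$, Cauchy's estimate near $0$ gives $\|g\|\le C(\|g_1\|_*+\|g_2\|_*)$.

Solve in $L^2$ by (3.1). Let $\|\cdot\|_0$ denote our norm with $W=0$. Cauchy–Schwarz gives $\|\mathcal K\eta\|_0\le C\|\eta\|_{L^2}$, so $\|\eta\|_0\le C\|g\|$. With $W$ replaced by $\min(W,N)$, we have, uniformly in $N$,
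$$\|\mathcal K\eta\|\le C\|\eta\|_*\le\tfrac12\|\eta\|+C\|\eta\|_0.$$
Absorb the first term and let $N\to\infty$. ∎

Next we modify $t_0$ so that it never vanishes. For a large constant $M$, put
$$t(k)=\frac1{4\omega^2}+\frac1{\sqrt\pi}\int e^{-(k-l)^2}\max\big(t_0(l),M/\omega\big)\,dl.$$
Let $k_M=\sqrt{\omega^2-2M\omega}$ and $d=\big||\operatorname{Re}k|-k_M\big|$. Define $\nu=(M+d)^{-2}+M^{-1}(1+d)^{-2}$.

For $|\operatorname{Im}k|\le1$ and $\omega\ge\omega_0(M)$, Gaussian estimates give
$$|t|\asymp\frac{M+(k_M-|\operatorname{Re}k|)_+}\omega,\qquad|(\log t)'|\le\frac CM,\qquad|(\log t)'|^2+|(\log t)''|\le C\nu,\tag{4.1}$$
$$\omega|t-t_0|\le\begin{cases}Ce^{-d^2/2},&|\operatorname{Re}k|\le k_M,\\ C(1+d)^2,&|\operatorname{Re}k|\ge k_M.\end{cases}\tag{4.2}$$
Also $\int\nu\le8/M$ and $\nu(k+p)\le C\langle p\rangle^2\nu(k)$.

**Lemma 6.** *If $M$ is fixed and large, then for large $\omega$ the operator $t(D)+\sigma$ has a right inverse $T$ on real odd functions, with*
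$$\|Tg\|\le C\omega\log\omega\,\|g\|,\qquad\|Tg\|_*\le C\log\omega\,\|g\|.$$

*Proof.* Constants in this proof are independent of $M$ and $\omega$. By (4.1), $t(k)$ lies in the sector of Proposition 4. Write $x_j(k)=x_j(t(k))$ and $\epsilon_j=\operatorname{sgn}\operatorname{Im}x_j$. Fix $h_2$ with $\sup|\operatorname{Im}x_j|<h_2<h_1$.

**The parametrix.** Define
$$\phi_j(k,l)=\frac{\exp\big(i\int_l^kx_j\big)}{\sqrt{\sigma'(x_j(k))}\sqrt{\sigma'(x_j(l))}},\qquad\phi_j^0(k,l)=\frac{e^{i(k-l)x_j(l)}}{\sigma'(x_j(l))},\qquad S_j(p)=\frac1{\sqrt\pi}\int_{-\infty}^{\epsilon_jp}e^{-s^2}ds,$$
and
$$G_0(k,l)=\frac1{2\pi}\int e^{i(k-l)x}\Big(\frac1{t(l)+\sigma}-\frac1{t(l)}\Big)dx-i\sum_j\epsilon_jS_j(k-l)\phi_j^0.$$
Let $G$ act on Fourier transforms as multiplication by $1/t$, plus the integral operator with kernel
$$G_0+i\sum_j\epsilon_jS_j(k-l)\phi_j.$$
We integrate over $\operatorname{Im}l=\operatorname{Im}k$. The kernel is holomorphic, so $G$ preserves holomorphy. Weights and intervals below refer to real parts.

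Let $\Sigma$ denote convolution with $\hat\sigma$ in $k$. Since $(t(l)+\Sigma)\phi_j^0=0$, the operator $E=(t+\Sigma)G-I$ has kernel
$$(t(k)-t(l))G_0+i\sum_j\epsilon_j\Big(S_j\,(t+\Sigma)\phi_j+[\Sigma,S_j](\phi_j-\phi_j^0)\Big).\tag{4.3}$$

**The local kernel.** Move the contour in $G_0$ to $\operatorname{Im}x=h_1\operatorname{sgn}(k-l)$. The residues cancel the sum, up to Gaussian terms. Estimate the remaining integral by Proposition 4(2), directly and after one integration by parts. This gives
$$|t(l)G_0|\le C\min\big(\log\omega,|k-l|^{-1}\big)e^{-h_1|k-l|}.\tag{4.4}$$
So the first term of (4.3) is at most $CM^{-1}e^{-(h_1-C/M)|k-l|}$.

**The propagating kernels.** We claim that
$$|t(k)S_j\phi_j|\,e^{W(k)-W(l)}\le C\exp\big(-\tfrac12Y_0\,\big|[l,k]\setminus[-\omega,\omega]\big|\big).\tag{4.5}$$
By symmetry take $\epsilon_j=1$. If $k<l$, the Gaussian decay of $S_j$ suffices.

Let $k\ge l$, and let $\ell$ be the length of $[l,k]\setminus[0,\omega]$. By (4.2) and $Y(0+)=h$, we have $\int_0^\omega|Y(t)-W'|\le C$. On the real line, the exponential in $\phi_j$ times $e^{W(k)-W(l)}$ is therefore at most $Ce^{-Y_0\ell}$.

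By Proposition 4(2), the remaining factors, including the effect of leaving the real line, are at most $C\max_\pm|t(k)/t(l)|^{1/2\pm\beta/b}$. Since $t$ decreases on $[0,\infty)$, this is at most $Ce^{C\ell/M}$. This proves (4.5).

**The transport error.** We use the following consequence of Lemma 3(1). Suppose $\Psi$ is holomorphic on one of the strips $0\le\pm\operatorname{Im}p\le3b/2$, and $|\tau|\le1$. Moving the contour across the pole gives
$$|\Psi(p)|\le e^{h_1|\operatorname{Re}p|}|\tau|^{|\operatorname{Im}p|/b}\quad\Longrightarrow\quad\Big|\int\hat\sigma\Psi\Big|\le C|\tau|.\tag{4.6}$$

Choose the strip on which $\operatorname{Im}p\operatorname{Re}x_j\le0$. There both $e^{-ipx_j(k)}$ and $\phi_j(k-p,l)/\phi_j(k,l)$ are bounded by $Ce^{h_2|\operatorname{Re}p|}|t(k)|^{|\operatorname{Im}p|/b}$. Write the second function as $e^{-ipx_j(k)+\vartheta}$. By (4.1),
$$|\vartheta|\le C\min(M^{-1},\nu^{1/2})\langle p\rangle^3,\qquad\vartheta=\frac{x_j'}2\Big(ip^2+\frac{\sigma''}{\sigma'}(x_j)\,p\Big)+O(\nu\langle p\rangle^5).$$

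Now $\int\hat\sigma p^ne^{-ipx}dp=(i\partial)^n\sigma(x)$. So in $\Sigma\phi_j/\phi_j$ the term of order zero is $-t(k)$, and the two displayed first-order terms cancel each other. The inequality $|e^\vartheta-1-\vartheta|\le|\vartheta|^2\max(1,|e^\vartheta|)$ and (4.6) give
$$|(t+\Sigma)\phi_j|\le C\nu(k)\,|t(k)\phi_j|.$$

**The commutator.** The same bounds at $k=l$ give
$$|(\phi_j-\phi_j^0)(l-p,l)|\le CM^{-1}e^{h_1|\operatorname{Re}p|}|t(l)|^{-1+|\operatorname{Im}p|/b}.$$
For real $r$, considering separately equal and opposite signs of $r$ and $\operatorname{Re}(r-p)$ gives
$$|S_j(r-p)-S_j(r)|\,e^{h_1|\operatorname{Re}(r-p)|}\le Ce^{h_1(|\operatorname{Re}p|-|r|)}.$$
By (4.6), the commutator in (4.3) is at most $CM^{-1}e^{-h_1|k-l|}$.

**Conclusion.** Together these estimates give
$$|E(k,l)|\,e^{W(k)-W(l)}\le C\nu(k)+CM^{-1}e^{-(h_1-h_2)|k-l|}.$$
Integrating in $k$ gives $\|E\|\le C/M\le\frac12$.

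By (4.1), $\int_{-\omega}^\omega|t|^{-1}\le C\omega\log\omega$ and $\int\langle k\rangle^{-2}|t|^{-1}\le C$. Also $|t|^{-1}\le C\min(\omega,\langle k\rangle^2)$. Hence (4.4) and (4.5) give the stated bounds for $G$. Take $Tg$ to be the real odd part of $G(I+E)^{-1}g$. ∎

## 5. An exponentially accurate localized solution

Fix $M$, and put $f=-\frac12A\delta P$. We seek $\rho^0=(\sigma+\eta,\zeta)$, with $\zeta=Tg$, solving
$$\mathcal H\eta=\delta^2(\eta^2+\zeta^2)+\delta A\big((q+2\eta)\zeta\big),\qquad g=-\eta\zeta-\tfrac\mu2A\Phi(\rho^0).\tag{5.1}$$

Take $g$ in the ball $\|g-\mu f\|\le\mu$. Then $\|\zeta\|\le C\omega^{-1}\log\omega$ and $\|\zeta\|_*\le C\omega^{-2}\log\omega$. By Lemma 5 and the algebra property, the first equation is a contraction for $\eta$. Its solution satisfies $\|\eta\|\le C\omega^{-2}\log^2\omega$ and has Lipschitz constant $C\log^2\omega$ in $g$.

The second equation is then a contraction for $g$, with constant $C\omega^{-1}\log^3\omega$. Its fixed point satisfies
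$$\|g-\mu f\|\le C\omega^{-3}\log^3\omega.\tag{5.2}$$

By construction,
$$\mathcal G(\rho^0)=(0,-2\mathcal Rg),\qquad\mathcal R:=(t-t_0)(D)\,T.$$
From (4.2) and $W(\omega)=\omega H$ we get $|t-t_0|e^{-W}\le C\omega^{-1}e^{-\omega H}$. Hence, for every real odd $\tilde g$,
$$|\mathcal R\tilde g(x)|\le C\log\omega\;e^{-\omega H}\|\tilde g\|\,e^{-\beta|x|}.\tag{5.3}$$

Let $\gamma$ be an odd solution of $L\gamma=0$, bounded uniformly in $\omega$. Since $\tilde g-\mathcal R\tilde g=\frac12LT\tilde g$, integration by parts gives $\int\gamma\,\mathcal R\tilde g=\int\gamma\tilde g$. Apply this to $f$, and apply (5.3) to $g-\mu f$. We obtain
$$\int\gamma\,\mathcal Rg=\mu\int\gamma f+O\big(\omega^{-3}\log^4\omega\;e^{-\omega H}\big).\tag{5.4}$$

Set $\kappa=\beta/2$, and let a subscript $\kappa$ denote the weight $e^{\kappa|x|}$. The operator $\mathcal H$ is an isomorphism from even $H^2_\kappa$ onto even mean-zero $L^2_\kappa$. To see this, divide by the symbol of $\frac{c^2}2\partial^2-\delta^2$, whose only zero in $|\operatorname{Im}k|\le\kappa$ is a double zero at $0$, and use (3.1).

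Each derivative of $\eta$ and $\zeta$ is $O(\mu\log^2\omega\,e^{-\beta|x|})$. Reading off $(1+2\rho_1^0)\zeta$ from $\mathcal G_2(\rho^0)$ gives $\zeta=O(\mu e^{-\beta|x|})$. The first equation of (5.1) then gives $\|\eta\|_{H^2_\kappa}=O(\mu)$. Thus
$$|\rho^0-(\sigma,0)|\le C\mu e^{-\kappa|x|}.\tag{5.5}$$

## 6. The oscillatory integral

**Lemma 7.** *There are $\varphi_0\in\mathbb R$ and an odd real solution $\gamma=q^{-1/4}\sin\omega X+O(\omega^{-1})$ of $L\gamma=0$, continuous in $\omega$, such that*
$$-\mu\int\gamma f=K\omega^{-5/2}e^{-\omega H}\big(\sin(\omega\Theta+\varphi_0)+O(\omega^{-1/6})\big).$$

*Proof.* Put $\gamma=q^{-1/4}w(X)$. Then
$$w''+(\omega^2+\mathcal V)w=0,\qquad\int\gamma f\,dx=\int Fw\,dX,$$
where $\mathcal V=q^{-3/4}\partial_x^2q^{-1/4}$ and $F=q^{-3/4}f$.

By Proposition 4(3), $\mathcal V$ and $F$ are holomorphic and exponentially decaying on $|\operatorname{Im}X|\le H$, except at $\pm\Theta\pm iH$. Let $X_*=\Theta+iH$ and $Z=X-X_*$. Near $X_*$, the variable $x$ is holomorphic in $Z^{2/3}$, and $q^{3/2}\sim3\sigma'(x_*)Z$. Hence
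$$\mathcal V=\frac5{36Z^2}+O(Z^{-4/3}),\qquad F=F_0Z^{-1/2}+O(Z^{1/6}),\qquad|F_0|=\frac{|f(x_*)|}{\sqrt{3|\sigma'(x_*)|}}.$$

Let $w_+$ have the same Cauchy data as $e^{i\omega X}$ at $X=i(H-1/\omega)$. This exponential is the growing one as we descend the imaginary axis. The Volterra equation along that axis, and then along $\mathbb R$, gives $w_+=e^{i\omega X}+O(\omega^{-1})$ on $\mathbb R$.

By symmetry $w_+(-\bar X)=\overline{w_+(X)}$, so $w=\operatorname{Im}w_+$ is odd on $\mathbb R$. Moving the contour gives
$$\int Fw=2\operatorname{Im}\int_{\mathcal C}Fw_+\,dX,\qquad\mathcal C=i(H-1/\omega)+[0,\infty).$$

Put $\xi=\omega Z$, with $-\pi<\arg\xi<0$, and $s=e^{3\pi i/2}\xi$. The Bessel function $\mathcal B(\xi)=\sqrt{2s/\pi}\,K_{1/3}(s)$ solves
$$\mathcal B''+\Big(1+\frac5{36\xi^2}\Big)\mathcal B=0,$$
and it equals $e^{i\xi}(1+O(\xi^{-1}))$ as $\operatorname{Re}\xi\to-\infty$. On $\operatorname{Im}\xi=-1$, all solutions of this equation are bounded, as are their derivatives and primitives.

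Since $\int_{\mathcal C}|\mathcal V-5/(36Z^2)|=O(\omega^{1/3})$, variation of constants gives
$$w_+=e^{i\omega X_*}\big(\mathcal B(\omega Z)+O(\omega^{-2/3})\big)\quad\text{on }\mathcal C.$$
The function $F-F_0Z^{-1/2}$ has uniformly bounded variation on $\mathcal C$. Integration by parts therefore yields
$$\int_{\mathcal C}Fw_+=e^{i\omega X_*}\Big(F_0\,\omega^{-1/2}\int_{\operatorname{Im}\xi=-1}\xi^{-1/2}\mathcal B\,d\xi+O(\omega^{-2/3})\Big).$$

With $s=\frac23y^{3/2}$, the last integral has modulus
$$\sqrt{6\pi}\,\Big|\int_{\infty e^{i\pi/3}}^{-\infty}\operatorname{Ai}(y)\,dy\Big|=\sqrt{6\pi}.$$
Finally, $\mu=2/(c^2\omega^2)$ and $|f(x_*)|=|P(x_*+2)-P(x_*-2)|/8$. These give the constant $K$. ∎

## 7. Proof of Theorem 1

**The ripple.** Let $|a|\le\omega^{-3}$ and $\psi=\theta-\omega X_\infty$. Choose a smooth $\chi$ with $\chi=0$ for $x\le1$ and $\chi=1$ for $x\ge2$. For $x\ge0$ put
$$Z_a=\chi\,q^{-1/4}\,\mathbf p^a\big(\Omega_a(X-X_\infty)+\theta\big),\qquad\Xi=2\omega^{-1}\chi'q^{1/4}\cos(\omega X+\psi).$$
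Extend $Z_a$ as an even×odd function and $\Xi$ as an odd function.

Direct differentiation and (1.2) give, uniformly on $\mathbb R$,
$$\mathcal G\big((\sigma,0)+Z_a\big)-(0,a\Xi)=\big(O(|a|),\,O(\omega^{-2}|a|)\big).$$
The left side is also $O(\omega|a|e^{-b|x|})$, because $\mathbf p^a(\Omega_ax+\theta)$ is an exact solution. Interpolate between these two bounds, and include the cross terms with $\rho^0-(\sigma,0)$. In $L^2_\kappa$ we obtain
$$\mathcal G(\rho^0+Z_a)=(0,\,a\Xi-2\mathcal Rg)+\big(O(\omega^{0.1}|a|),\,O(\omega^{-1.9}|a|)\big).\tag{7.1}$$

The first component has mean zero, and this remains true after adding a localized perturbation to the profile. Indeed, $\mathcal G_1$ is the derivative of $\frac{c^2}2\rho_1'-\frac12\int_{x-1}^{x+1}\Phi$. On $\mathbf p^a(\Omega_ax)$ this expression is constant and odd, hence zero.

**The correction.** The equation $L\zeta=0$ has two bounded solutions with derivatives $O(\omega)$ and Wronskian of size $\omega$. Let $r\in L^2_\kappa$ be odd with $\int r\gamma=0$. Variation of constants from $+\infty$ gives a solution of $L\zeta=r$ that vanishes at $0$, and hence is odd. It satisfies
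$$|\zeta|_\omega:=\|\zeta\|_{L^2_\kappa}+\omega^{-1}\|\zeta'\|_{L^2_\kappa}\le C\omega\|r\|_{L^2_\kappa}.$$
Note that $\|\zeta\|_\infty\le C\omega^{1/2}|\zeta|_\omega$.

Let $\chi_0=e^{-x^2}\gamma/\int e^{-x^2}\gamma^2$. We look for $\rho=\rho^0+Z_a+(\tilde\eta,\tilde\zeta)$ satisfying
$$\mathcal G_1(\rho)=0,\qquad\mathcal G_2(\rho)=\mathcal S\chi_0,\qquad\mathcal S:=\int\mathcal G_2(\rho)\,\gamma.\tag{7.2}$$

We have
$$\mathcal G(\rho)-\mathcal G(\rho^0+Z_a)=\big(\mathcal H\tilde\eta-\delta A(q\tilde\zeta),\ L\tilde\zeta\big)+\mathcal N(\tilde\eta,\tilde\zeta).$$
Here $\mathcal N(0)=0$. On the ball $\|\tilde\eta\|_{H^2_\kappa}+|\tilde\zeta|_\omega\le\omega^{-5/2}$, the map $\mathcal N$ has Lipschitz constant $O(\omega^{-2})$ into $L^2_\kappa$, by (5.5).

After projection along $\chi_0$, the triangular linear part has an inverse of size $O(1)$ on the first component and $O(\omega)$ on the second. So (7.2) is a contraction on this ball. By (5.3) and (7.1), its solution satisfies
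$$\|\tilde\eta\|_{H^2_\kappa}+|\tilde\zeta|_\omega\le C\big(\omega^{-1}\log\omega\;e^{-\omega H}+\omega^{0.1}|a|\big).\tag{7.3}$$

The resulting function $\mathcal S(a,\omega)$ is continuous in $a$, and $\mathcal S(0,\omega)$ is continuous in $\omega$. Indeed, the norms for nearby $\omega$ are equivalent, all contractions are uniform, and the maps depend strongly continuously on the parameters by dominated convergence.

**The scalar equation.** One integration by parts gives $\int\Xi\gamma=-2\omega^{-1}\sin\psi+O(\omega^{-2})$. Also $\int\gamma L\tilde\zeta=0$. Combining (7.1), (7.3), (5.4) and Lemma 7, we find
$$\tfrac12\mathcal S(a,\omega)=K\omega^{-5/2}e^{-\omega H}\big(\sin(\omega\Theta+\varphi_0)+O(\omega^{-1/6})\big)-\frac a\omega\big(\sin\psi+O(\omega^{-0.9})\big).\tag{7.4}$$
Whenever $\mathcal S=0$, the profile $\rho$ solves (1.1). It is smooth by bootstrapping, and (5.5) and (7.3) give the profile bounds in the theorem.

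**Part (a).** Take $a=0$, so that $Z_a=0$ and $\rho$ is exponentially localized. By (7.4), $\mathcal S(0,\omega)$ has opposite signs at $\omega=(n\pi-\varphi_0)/\Theta\pm Cn^{-1/6}$, for $C$ and $n$ large. It therefore vanishes at some $\omega_n$ between these two points.

**Part (b).** If $|\sin\psi|\ge\omega^{-1/2}$, then $\mathcal S(\pm\omega^{-3},\omega)$ have opposite signs. So $\mathcal S(a,\omega)=0$ for some $a$ between them, and (7.4) gives the amplitude formula. ∎
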